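\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=1.1in,vmargin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{tikz}
\usepackage[font=small,labelfont=bf,labelsep=period]{caption}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\DeclareMathOperator{\intr}{int}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A direct proof of the centerpoint theorem\\ for three planar convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng and Basu proved Oertel's mixed-integer centerpoint conjecture, with the sharp constant $2/9$, for convex sets with three slices in $\Z\times\R^2$. Their argument depends on a theorem of Tsintsifas about three concurrent lines. We give a short proof in which a single area computation replaces both this theorem and Gr\"unbaum's inequality. The only results assumed are Helly's theorem, Farkas's lemma and the Brunn--Minkowski inequality, all in the plane.
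\end{abstract}

\section{Introduction}\label{sec:intro}

By a theorem of Gr\"unbaum~\cite{Grunbaum}, a hyperplane through the centroid of a convex body in $\R^d$ leaves at least $(d/(d+1))^d$ of the volume on each side. Oertel~\cite[Conjecture~4.1.20]{Oertel} proposed a mixed-integer counterpart. Throughout, a convex body is any nonempty compact convex set, $|\cdot|$ is Lebesgue measure on $\R^d$, and $\mu$ is the measure on $\R^{n+d}$ obtained by placing a copy of $|\cdot|$ on each fiber $\{\z\}\times\R^d$, $\z\in\Z^n$. Given a convex body $C\subseteq\R^{n+d}$ with $\mu(C)>0$, the conjecture asks for a point $\y\in C\cap(\Z^n\times\R^d)$ with
\[
\mu(C\cap H)\ge2^{-n}\left(\frac{d}{d+1}\right)^d\mu(C)
\qquad\text{for all closed halfspaces }H\ni\y.
\]
Such points serve as queries in cutting plane methods for mixed-integer convex problems~\cite{BasuOertel}.

Basu and Oertel~\cite{BasuOertel} proved this with the constant $2^{-n}/(d+1)$ in general, and with the conjectured constant when $C$ is sufficiently wide in the integer directions. The size requirement was reduced by Cristi and Salas~\cite{CristiSalas} and by Cheng and Basu~\cite{ChengBasuThreshold}. At the opposite extreme, Cheng and Basu~\cite{ChengBasu} recently settled the case of three slices in $\Z\times\R^2$, where the conjectured constant is $2/9$.

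We give a simpler proof of this last result, in the notation of~\cite{ChengBasu}. Three planar convex bodies $A_0,A_1,A_2$ determine the set $S=\bigcup_{i=0}^2(\{i\}\times A_i)\subseteq\R^3$. A halfspace $H$ has {\em mass} $\mu(S\cap H)$, and the {\em depth} $h_S(\y)$ is the infimum of the masses of the closed halfspaces that contain $\y$.

\begin{theorem}[Cheng and Basu~\cite{ChengBasu}]\label{thm:main}
If the planar convex bodies $A_0,A_1,A_2$ have total area $1$ and satisfy $\frac12(A_0+A_2)\subseteq A_1$, then $h_S(\y)\ge2/9$ for some $\y\in S$. Consequently, if exactly three of the slices $C\cap(\{z\}\times\R^2)$, $z\in\Z$, of a compact convex set $C\subseteq\R^3$ have positive area, then some $\y\in C\cap(\Z\times\R^2)$ satisfies $\mu(C\cap H)\ge\frac29\mu(C)$ for all closed halfspaces $H\ni\y$.
\end{theorem}

An example from~\cite{ChengBasu} shows that $2/9$ cannot be increased. Let $A_1=A_2$ be a triangle, and let $A_0$ be an arbitrarily small triangle inside it. The large triangle is covered by its three corner copies of ratio $2/3$, and a steep halfspace can cut such a corner from either large slice while avoiding the other. A halfspace can also isolate the small slice, so no point of $S$ has depth above $2/9+|A_0|$.

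The proof in~\cite{ChengBasu} passes, by Helly's theorem, to three concurrent lines that cut $A_1$ into six sectors. Let $\sigma_1,\sigma_2,\sigma_3$ be the areas of alternate sectors and $\tau_1,\tau_2,\tau_3$ the areas opposite to them. The main geometric input is then the inequality $\sum_j\tau_j/\sigma_j\ge3/2$, a conjecture of Gardner, Kwapie\'n and Laurie~\cite{GardnerKwapienLaurie} that grew out of work of Gr\"unbaum~\cite{GrunbaumSymmetry} and Lillington~\cite{Lillington} and was proved by Tsintsifas~\cite{Tsintsifas}. An averaging argument extracts from it one good pair of opposite sectors.

Since only one pair is used, we locate it directly and never estimate the sum. The chords of the three sectors of areas $\tau_j$ lie on lines $f_j=1$ with $f_j$ linear. Like every linear function, $f_1+f_2+f_3$ is nonnegative on one of the other three sectors, and this is the sector we choose. In the coordinates $(f_1,f_2)$, the estimate for it can be read off from one quadrilateral and three triangles (Lemma~\ref{lem:sectors}). The same estimate also rules out a slice with more than half of the area, a case treated in~\cite{ChengBasu} by Gr\"unbaum's inequality.

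This choice of sector and the resulting computation are the contribution of the present note. Comparing a convex body with a polygon bounded by its extended chords is an old device, familiar from proofs of the planar bound $4/9$. The statement of Lemma~\ref{lem:covering}, its reduction to concurrent lines, and the final use of inclusion--exclusion and the Brunn--Minkowski inequality are due to Cheng and Basu~\cite{ChengBasu}. We include complete, somewhat shortened proofs of these steps.

We assume three textbook facts about the plane~\cite{Schneider,Schrijver}. {\em Helly's theorem:} if a family of closed convex sets, one of them compact, has empty intersection, then so does a subfamily with at most three members. {\em Farkas's lemma:} if finitely many affine inequalities $\varphi_j\le0$ have no common solution, then some nonnegative combination of the $\varphi_j$ is a positive constant. {\em The Brunn--Minkowski inequality:} $|K+L|^{1/2}\ge|K|^{1/2}+|L|^{1/2}$ for convex bodies $K$ and $L$.

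\section{Two planar lemmas}\label{sec:planar}

\begin{lemma}\label{lem:sectors}
Let $\ell_1,\ell_2,\ell_3$ be pairwise independent linear functions on $\R^2$ with $\ell_1+\ell_2+\ell_3=0$, and let $V_j$ be the cone on which $\ell_k\le0$ for both $k\ne j$. For a convex body $A\subseteq\R^2$, put
\[
\sigma_j=|A\cap V_j|,\qquad \tau_j=|A\cap(-V_j)|,\qquad m_j=|A\cap\{\ell_j\ge0\}|.
\]
Then $\sigma_j^2\le m_j\tau_j$ for some $j$.
\end{lemma}

\begin{proof}
Every linear function $F$ is nonnegative on one of $V_1,V_2,V_3$. Indeed, if $F=\sum_kc_k\ell_k$ and $c_j$ is the largest coefficient, then $F=\sum_{k\ne j}(c_k-c_j)\ell_k\ge0$ on $V_j$. We may assume that all $\sigma_j$ are positive. Then no nonzero linear function is nonpositive on all of $A$, so the origin $O$ lies in $\intr A$.

The two edges of the cone $-V_j$ meet $\partial A$ in two points. Let $T_j\subseteq A$ be the triangle that they span with $O$, and let $f_j$ be the linear function equal to $1$ at both. If $\x\in A$ and $f_j(\x)>1$, then $\x/f_j(\x)$ is an interior point of $A$ on the line through these two boundary points. It thus lies strictly between them, and $\x\in\intr(-V_j)$. Hence $f_j\le1$ on $A\cap V_k$ for all $j,k$. By the first paragraph, we may number the cones so that
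\begin{equation}\label{eq:choice}
f_1+f_2+f_3\ge0\quad\text{on }V_3.
\end{equation}

The halfplane $\{\ell_3\ge0\}$ consists of the consecutive cones $-V_1$, $V_3$, $-V_2$. Let their edges meet $\partial A$ in $P',P,Q,Q'$, in this order, so that $T_1=OP'P$, $T_2=OQQ'$, and $P'=-rQ'$ for some $r>0$ (Figure~\ref{fig:sectors}). With $p=f_2(P)\le1$ and $q=f_1(Q)\le1$, the map $(f_1,f_2)$ sends
\[
P'\mapsto(1,-r),\qquad P\mapsto(1,p),\qquad Q\mapsto(q,1),\qquad Q'\mapsto(-1/r,1).
\]
Since $-P$ and $-Q$ lie on the edges of $-V_3$, the choice \eqref{eq:choice} gives $0<f_3(-P)\le1+p$ and $0<f_3(-Q)\le1+q$. Thus $p,q>-1$, and $T_3$ contains the triangle $T$ with vertices $O$, $-P/(1+p)$, $-Q/(1+q)$. The functions $f_1,f_2$ are independent, for otherwise $p=-r$ and $q=-1/r$, and one of these is at most $-1$. We use them as coordinates, which multiplies all areas by a common factor.

\begin{figure}[t]
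\centering
\begin{tikzpicture}[scale=1.9,font=\small,line cap=round,line join=round]
  \coordinate (O) at (0,0);
  \coordinate (P) at (1,0.2);
  \coordinate (Q) at (0.1,1);
  \coordinate (Pp) at (1,-0.9);
  \coordinate (Qp) at (-1.111,1);
  \coordinate (E) at (1,1);
  \coordinate (U) at (-0.833,-0.167);
  \coordinate (W) at (-0.091,-0.909);
  \fill[teal!18] (O) -- (P) -- (E) -- (Q) -- cycle;
  \fill[orange!35] (O) -- (Pp) -- (P) -- cycle;
  \fill[orange!35] (O) -- (Q) -- (Qp) -- cycle;
  \fill[orange!35] (O) -- (U) -- (W) -- cycle;
  \draw (-1.05,-0.21) -- (P) (-0.115,-1.15) -- (Q) (Pp) -- (Qp);
  \draw[dashed] (Pp) -- (E) -- (Qp) (U) -- (W);
  \draw[line width=0.9pt] (Pp) -- (1.08,-0.35) -- (P) -- (0.68,0.72) -- (Q)
    -- (-0.5,1.08) -- (Qp) -- (-1.25,0.4) -- (-1.05,-0.21) -- (-0.65,-0.8)
    -- (-0.115,-1.15) -- (0.5,-1.17) -- cycle;
  \foreach \pt in {O,P,Q,Pp,Qp,E} \fill (\pt) circle[radius=0.02];
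  \node at (0.08,-0.22) {$O$};
  \node[right] at (P) {$P=(1,p)$};
  \node[above] at (0.15,1.04) {$Q=(q,1)$};
  \node[right] at (Pp) {$P'=(1,-r)$};
  \node[left] at (Qp) {$Q'=(-1/r,1)$};
  \node[right] at (E) {$E=(1,1)$};
  \node at (0.68,-0.24) {$T_1$};
  \node at (-0.34,0.68) {$T_2$};
  \node at (-0.31,-0.36) {$T$};
  \node at (-0.93,-0.75) {$A$};
\end{tikzpicture}
\caption{The body $A$ in the coordinates $(f_1,f_2)$. It contains the three shaded triangles, and its part in the cone $V_3$ spanned by $P$ and $Q$ lies in the quadrilateral $OPEQ$.}
\label{fig:sectors}
\end{figure}

Put $s=(p+q)/2$ and $E=(1,1)$. As $P\ne Q$, the numbers $p,q\in(-1,1]$ are not both $1$, so $pq\le s^2<1$. The identity $(1-pq)E=(1-q)P+(1-p)Q$ shows that $E\in V_3$. Therefore $V_3\cap\{f_1\le1,\,f_2\le1\}$, which contains $A\cap V_3$, is the union of the triangles $OPE$ and $OEQ$. Computing areas, we find
\begin{align*}
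\sigma_3&\le|OPEQ|=\frac{1-p}2+\frac{1-q}2=1-s,\\
m_3-\sigma_3&\ge|T_1|+|T_2|=\frac{|p+r|}2+\frac{|q+1/r|}2\ge1+s,\\
\tau_3&\ge|T|=\frac{1-pq}{2(1+p)(1+q)}\ge\frac{1-s^2}{2(1+s)^2}=\frac{1-s}{2(1+s)}.
\end{align*}
It follows that
\[
\frac{m_3}{\sigma_3}\cdot\frac{\tau_3}{\sigma_3}\ge\left(1+\frac{1+s}{1-s}\right)\frac1{2(1+s)}=\frac1{1-s^2}\ge1.\qedhere
\]
\end{proof}

In the next lemma, an {\em open halfplane} is any set $\{\varphi>0\}$ with $\varphi$ affine. We allow $\varphi$ to be constant, so that every open halfspace of $\R^3$ meets every plane $\{i\}\times\R^2$ in such a set.

\begin{lemma}[cf.\ {\cite[Lemma~2]{ChengBasu}}]\label{lem:covering}
Suppose that a planar convex body $A$ is covered by open halfplanes, each meeting it in area at most $\beta$. Then for two of them, $G$ and $G'$, not necessarily distinct, the areas $\sigma=|A\setminus(G\cup G')|$ and $\tau=|A\cap G\cap G'|$ satisfy $\sigma^2\le\beta\tau$.
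\end{lemma}

\begin{proof}
A pair that covers $A$ has $\sigma=0$, so suppose that there is no such pair. Helly's theorem, applied to $A$ and the complements of the halfplanes, then yields three halfplanes $G^j=\{\varphi_j>0\}$ that cover $\R^2$, none of them redundant. In particular, no $\varphi_j$ is constant, and the combination given by Farkas's lemma has three positive coefficients. After rescaling, $\varphi_1+\varphi_2+\varphi_3=3$. The linear parts $\ell_j$ of the $\varphi_j$ thus sum to zero. They are pairwise independent, since otherwise all three would be proportional and one halfplane would contain another.

Place the origin where $\varphi_1=\varphi_2=1$. Then $G^j=\{\ell_j>-1\}\supseteq\{\ell_j\ge0\}$ for all $j$, so $m_j\le\beta$. Take $j$ from Lemma~\ref{lem:sectors}, and let $G,G'$ be the other two halfplanes. Both contain $-V_j$, and the complement of their union lies in $V_j$. Hence $\sigma^2\le\sigma_j^2\le m_j\tau_j\le\beta\tau$.
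\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Dilate the three bodies so that their total area is $18$, and suppose that every point of $S$ has depth less than $4$. A closed halfspace $\{\varphi\ge0\}$ is the decreasing intersection of the open halfspaces $\{\varphi>-1/k\}$, so $S$ is covered by open halfspaces of mass less than $4$. For each $i\in\{0,1,2\}$, Lemma~\ref{lem:covering} with $\beta=4$ provides two of them that leave an area $\sigma$ of $\{i\}\times A_i$ uncovered and cover an area $\tau\ge\sigma^2/4$ of it twice. Thus
\begin{equation}\label{eq:excess}
\sigma-\tau\le1-\left(\frac\sigma2-1\right)^2,
\end{equation}
and inclusion--exclusion within the slice gives $|A_i|<4+4+\sigma-\tau\le9$.

Now keep the pair chosen for $i=1$, with its values of $\sigma$ and $\tau$. Let $\{i\}\times K_i$ be the part of the $i$th slice lying in neither halfspace, so that $|K_1|=\sigma$, and write $u=|K_0|$ and $v=|K_2|$. Inclusion--exclusion on all of $S$ gives $18<4+4+(u+\sigma+v)-\tau$, and so, by \eqref{eq:excess},
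\begin{equation}\label{eq:outer}
u+v-9>\left(\frac\sigma2-1\right)^2.
\end{equation}
Since $u,v<9$, neither $K_0$ nor $K_2$ is empty. The points outside both halfspaces form a closed convex set, so the $K_i$ are convex bodies with $K_0+K_2\subseteq2K_1$. We arrive at the contradiction
\[
2\sqrt\sigma\ge\sqrt u+\sqrt v\ge3+\sqrt{u+v-9}>2+\frac\sigma2\ge2\sqrt\sigma.
\]
Here the first step is the Brunn--Minkowski inequality, the second reduces on squaring to $(9-u)(9-v)\ge0$, the third follows from \eqref{eq:outer}, and the last is $(\sqrt\sigma-2)^2\ge0$.

Finally, let $C$ be as in the second assertion. By convexity, any slice between two slices of positive area has positive area. The three slices that carry $\mu(C)$ therefore sit at consecutive integers, and the middle one contains the average of the other two. The first assertion applies to them after a translation and a dilation of $\R^2$.
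\end{proof}

\section{Conclusions}\label{sec:conclusions}

The three-slice theorem needs an estimate for only one pair of opposite sectors, and the sign condition \eqref{eq:choice} tells us which pair to take. This removes from the proof Tsintsifas's theorem, the averaging over three pairs, and the appeal to Gr\"unbaum's inequality. Lemma~\ref{lem:sectors} is sharp: if $A$ is the triangle $\{\ell_1,\ell_2,\ell_3\ge-1\}$, then $\tau_j:\sigma_j:m_j=1:2:4$ for every $j$. We obtain no new case of Oertel's conjecture. The observation behind \eqref{eq:choice} holds, with the same proof, for $d+1$ linear functions on $\R^d$ that have rank $d$ and sum to zero, but the comparison of areas that follows it is specific to the plane.

\paragraph{AI disclosure.}
This note and the proof of Lemma~\ref{lem:sectors} were produced by an AI system, Claude, working from~\cite{ChengBasu}. No step relies on machine computation.

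\end{document}
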